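\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Sharp Calder\'on-Zygmund estimates for parabolic equations]{Sharp Calder\'on-Zygmund estimates for bounded solutions to general parabolic equations of $p$-Laplacian type}
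\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider bounded weak solutions of $u_t=\div\A(x,t,u,Du)+\div(|\F|^{p-2}\F)+b$, where $|b|\le\Lambda|Du|^p+|f|$. The field $\A$ is measurable in $t$ and has small mean oscillation in $x$ and in $u$; it need not be continuous in $u$. We prove $L^{pq}$ estimates for $Du$ for all $p>1$ and $q>1$, in the interior and up to a Reifenberg flat boundary. They have no scaling deficit, and the integrability required of $f$ is optimal. Examples show that neither the boundedness of the solution nor the condition in the $u$ variable can be omitted. The proof combines a stopping time argument for the oscillation of an auxiliary solution with a Krylov type estimate for the distribution of $(t,u)$.
\end{abstract}
\maketitle

\section{Introduction}
Let $n\ge2$, $1<p<\infty$, and $Q_\rho=B_\rho(0)\times(-\rho^2,\rho^2)$. We are interested in the integrability of the spatial gradient of bounded weak solutions to
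\begin{equation}\label{main}
u_t=\div\A(z,u,Du)+\div(|\F|^{p-2}\F)+b\quad\text{in }Q_4,
\end{equation}
where $z=(x,t)$ and the source may have natural growth:
\begin{equation}\label{growth}
|b|\le\Lambda|Du|^p+|f|.
\end{equation}
Here $\A:Q_4\times\R\times\R^n\to\R^n$ is a Borel map. For some $\Lambda\ge1$ and $\mu\in[0,1]$ it satisfies
\begin{equation}\label{struct}
\left\{\begin{aligned}
&\A(z,s,0)=0,\\
&\langle\A(z,s,\xi)-\A(z,s,\eta),\xi-\eta\rangle\ge\Lambda^{-1}(\mu^2+|\xi|^2+|\eta|^2)^{\frac{p-2}2}|\xi-\eta|^2,\\
&|\A(z,s,\xi)-\A(z,s,\eta)|\le\Lambda(\mu^2+|\xi|^2+|\eta|^2)^{\frac{p-2}2}|\xi-\eta|.
\end{aligned}\right.
\end{equation}

Suppose first that $p>2n/(n+2)$. For the $p$-Laplace system with VMO coefficients, the implication $\F\in L^{pq}\Rightarrow Du\in L^{pq}$ is due to Acerbi and Mingione \cite{AM}; see \cite{Bo,BBKOS,BOR} for global versions and more general fields. Nguyen \cite{N} allowed the principal part to depend on $u$. He obtained interior estimates for bounded solutions when $\A$ is Lipschitz in $u$, has small mean oscillation in $x$, and $b\in L^{\bar p'q}$ with $\bar p'=\frac{p(n+2)}{p(n+2)-n}$. Byun, Palagachev and Shin \cite{BPS1,BPS2} weakened Lipschitz continuity in $u$ to H\"older continuity and treated Reifenberg flat domains. Sources in non-divergence form were recently studied in \cite{ABDM,AnM}. In particular, Andrade, B\"ogelein, Duzaar and Moring \cite{ABDM} showed that, for the $p$-Laplace system with VMO coefficients, it suffices to have
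\[
b\in L^{\frac{pq(n+2)}{pq+\kappa}},\qquad\text{where}\quad\kappa:=p(n+1)-n .
\]
Less is known for $p\le2n/(n+2)$. Chen, Nguyen and Zhao \cite{CNZ} treated the Cauchy-Dirichlet problem for the $p$-Laplace system, with $b=0$ and coefficients independent of $u$, under the restriction $pq>n(2-p)/2$. B\"ogelein, Duzaar, Gianazza and Liao \cite{BDGL} proved $Du\in L^{p+\e}$ for measurable coefficients, assuming extra integrability of $u$ and $\F\in L^{pq}$ with $pq>n+p$.

Our purpose is to obtain, for bounded solutions of a single equation, an estimate with no restriction on $p$ or $q$ and no continuity in $u$. The variables $x$ and $u$ will be subject to the same kind of condition.

\begin{definition}\label{def:van}
We say that $\A$ is \emph{$(\delta,R)$-vanishing} in $Q$ if the following holds for every ball $B$ and all intervals $J,I$ of diameter at most $R$ with $B\times J\subset Q$. There are a Borel field $\ba(t,\xi)$ satisfying \eqref{struct} and Borel functions $\beta,\gamma\ge0$ such that
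\[
|\A(x,t,s,\xi)-\ba(t,\xi)|\le\big(\beta(x,t)+\gamma(t,s)\big)(1+|\xi|^{p-1})
\]
for a.e.\ $(x,t)\in B\times J$ and all $(s,\xi)\in I\times\R^n$, and
\[
\fint_{B\times J}\beta\,dx\,dt+\fint_{J\times I}\gamma\,dt\,ds\le\delta .
\]
An open set $\Omega\subset\R^n$ is \emph{$(\delta,R)$-flat} if for all $y\in\partial\Omega$ and $0<\rho\le R$ there is a unit vector $e$ with
\[
\{x\in B_\rho(y):\langle x-y,e\rangle>\delta\rho\}\subset\Omega\cap B_\rho(y)\subset\{x:\langle x-y,e\rangle>-\delta\rho\}.
\]
\end{definition}

For example, $\sa_1(x,t)\sa_2(t,s)|\xi|^{p-2}\xi$ is admissible if $\sa_1,\sa_2$ lie between positive constants and have small BMO seminorms in $x$ and $s$, respectively, on small scales. The set $\Omega=\R^n$ is flat and corresponds to interior estimates. For a cylinder $Q=B\times J$ we write $Q\cap\Omega$ for $(B\cap\Omega)\times J$. Weak solutions in $Q\cap\Omega$ are understood to vanish on $\partial\Omega$ and are extended by zero (Definition~\ref{def:weak}). Given $q>1$, set
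\begin{equation}\label{rnu}
(r,\nu):=\begin{cases}(q,\,1)&\text{if }pq\le n+p,\\[2pt]
\Big(\dfrac{pq(n+2)}{pq+\kappa},\ 1+\dfrac{pq}{\kappa}\Big)&\text{if }pq>n+p.\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
Let $p>1$ and $q>1$. There is $\delta=\delta(n,p,q,\Lambda)>0$ with the following property. Assume that $\A$ satisfies \eqref{struct} and is $(\delta,R)$-vanishing in $Q_4$, and that $\Omega$ is $(\delta,R)$-flat, for some $R>0$. If $u$ is a weak solution of \eqref{main}--\eqref{growth} in $Q_4\cap\Omega$ with $|u|\le M$, then
\begin{equation}\label{est}
\int_{Q_3}|Du|^{pq}\,dz\le C\bigg\{1+\int_{Q_4}|\F|^{pq}\,dz+\Big(\int_{Q_4}|f|^r\,dz\Big)^{\nu}\bigg\},
\end{equation}
where $C=C(n,p,q,\Lambda,M,R)$. When $pq>n+p$, the estimate also holds with $(q,1)$ in place of $(r,\nu)$.
\end{theorem}

\begin{corollary}\label{cor}
The number $\delta$ can be chosen so that the following also holds. Let $\Omega$ be bounded and $(\delta,R)$-flat, and let $\A$ satisfy \eqref{struct} and be $(\delta,R)$-vanishing in $\R^n\times(0,T)$. Let $u\in C([0,T];L^2(\Omega))\cap L^p(0,T;W^{1,p}_0(\Omega))$ solve \eqref{main}--\eqref{growth} in $\Omega\times(0,T)$, with $u(\cdot,0)=0$ and $|u|\le M$. Then \eqref{est} holds with all integrals over $\Omega\times(0,T)$, and with $C$ depending also on $T$ and the diameter of $\Omega$.
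\end{corollary}

A field that has small mean oscillation in $x$ in the sense of \cite{N}, and is uniformly continuous in $s$ relative to $1+|\xi|^{p-1}$, is $(\delta,R)$-vanishing for small $R$. Indeed, take for $\ba$ the average of $\A(\cdot,t,s_0,\xi)$ over $B$, with $s_0\in I$, and for $\gamma$ a constant. Thus Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{N}, except that we impose the oscillation condition on all small cylinders in $Q_4$, not only on those centered in $Q_3$. It goes further in the following respects.
\begin{itemize}
\item All $p>1$ and $q>1$ are covered, and $b$ may have natural growth.
\item The field may be discontinuous in $u$, and $\delta$ does not depend on $M$.
\item The right side of \eqref{est} contains no norm of $Du$ and is linear in $\int|\F|^{pq}$.
\item The exponent $r$ is less than $\bar p'q$. It equals the exponent of \cite{ABDM} when $pq\ge n+p$, and it is strictly smaller when $pq<n+p$.
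\end{itemize}
The works \cite{ABDM,BDGL,CNZ} also cover systems and do not assume boundedness; our method needs both a single equation and a bounded solution. The next result shows that the exponents are optimal and that the two hypotheses involving $u$ are needed.

\begin{theorem}\label{thm:sharp}
Let $p>1$, $q>1$ and $\Omega=\R^n$.
\begin{enumerate}
\item[(i)] For $\A=|\xi|^{p-2}\xi$ and $\F=0$, there is a bounded weak solution of \eqref{main} with $b\in L^{r_1}(Q_4)$ for every $r_1<r$ and $Du\notin L^{pq}(Q_3)$. Moreover, \eqref{est} is false if $\nu$ is replaced by a smaller number.
\item[(ii)] If $pq>p+1$, there is a function $\sa(t,s)$, lying between positive constants and smooth for $t\ne0$, such that $u_t=\div(\sa(t,u)|Du|^{p-2}Du)$ has a bounded weak solution with $Du\notin L^{pq}(Q_3)$.
\item[(iii)] If $p+1<pq<n+p$, there are $\F\in L^{pq}(Q_4)$ and a function $\sa(t,s)$, lying between positive constants and $1$-Lipschitz in $s$, such that \eqref{main} with $\A=\sa(t,s)|\xi|^{p-2}\xi$ and $b=0$ has an unbounded weak solution with $Du\notin L^{pq}(Q_3)$.
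\end{enumerate}
\end{theorem}

We do not know whether examples as in (ii) and (iii) exist for $pq\le p+1$.

The proof of Theorem~\ref{thm:main} uses a covering by intrinsic cylinders, as in \cite{KiL,AM}, and approximation by compactness, in the tradition of \cite{CP,N}. There are two main obstacles. First, for $p\le2n/(n+2)$ the average of $|Du|^p$ on an intrinsic cylinder does not yield a Lipschitz bound for the frozen equation. A bound for the oscillation does (compare \cite{BDGL}), but for small $q$ the solution $u$ can be discontinuous. We therefore truncate the data at the level under study, as in Marcinkiewicz interpolation. This produces a H\"older continuous function $w$ close to $u$ in energy, and we run the stopping time argument on the oscillation of $w$. Second, $\gamma(t,u(x,t))$ could be large on a large set although $\gamma$ has small mean. We show that this can only happen where $Du$ is small. The test function used for this purpose is inspired by Krylov's maximum principle \cite{Kr1}.

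Section~\ref{sec:pre} collects basic facts about weak solutions, and Section~\ref{sec:gen} contains two lemmas that do not involve the equation. The approximation of gradients is carried out in Section~\ref{sec:app}. Theorem~\ref{thm:main} and Corollary~\ref{cor} are proved in Section~\ref{sec:Lq}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. The appendix gives the Lipschitz estimate for the frozen equation.

\section{Preliminary results}\label{sec:pre}
We write $p'=p/(p-1)$ and $\G=|\F|^{p-2}\F$. By \eqref{struct}, with constants depending on $p$ and $\Lambda$,
\begin{equation}\label{basic}
\langle\A(z,s,\xi),\xi\rangle\ge c|\xi|^p-C\mu^p,\qquad|\A(z,s,\xi)|\le C(\mu+|\xi|)^{p-1}.
\end{equation}
Also, for every $\sigma\in(0,1)$,
\begin{equation}\label{mono}
|\xi-\eta|^p\le C_\sigma\langle\A(z,s,\xi)-\A(z,s,\eta),\xi-\eta\rangle+\sigma(\mu^p+|\eta|^p).
\end{equation}
Indeed, if $|\xi-\eta|^p>\sigma(\mu^p+|\eta|^p)$, then $\mu+|\xi|+|\eta|$ and $|\xi-\eta|$ are comparable.

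\subsection{Weak solutions}
\begin{definition}\label{def:weak}
Let $Q=B\times J$, $X\in L^{p'}(Q;\R^n)$ and $b\in L^1(Q)$. A function $u\in C(J;L^2(B))\cap L^p(J;W^{1,p}(B))$ is a \emph{weak solution in $Q\cap\Omega$} of
\begin{equation}\label{gen}
u_t=\div X+b
\end{equation}
if \eqref{gen} holds in the sense of distributions in $Q\cap\Omega$, and $\zeta u\in L^p(J;W_0^{1,p}(B\cap\Omega))$ for every $\zeta\in C_0^\infty(B)$. The solution and all data are taken to be zero outside $\Omega$.
\end{definition}

Let $u$ be a bounded weak solution of \eqref{gen}. Let $\Phi(t,s)$ be a finite sum of products of a Lipschitz function of $t$ and a $W^{2,\infty}_{loc}$ function of $s$. Then
\begin{equation}\label{chain}
\int_Q\varphi\,\big[\Phi_{ss}\langle X,Du\rangle-\Phi_t\big]\,dz=\int_Q\big[\Phi\,\varphi_t-\Phi_s\langle X,D\varphi\rangle+\Phi_s\,b\,\varphi\big]\,dz
\end{equation}
for $\varphi\in C^1_0(Q\cap\Omega)$, where $\Phi$ and its derivatives are evaluated at $(t,u)$. If $\Phi(t,0)=\Phi_s(t,0)=0$, then any $\varphi\in C_0^1(Q)$ is allowed. For smooth $\Phi$ this is the usual computation with Steklov averages \cite[Chapter~II]{D}. The general case follows by approximation, since $Du=0$ a.e.\ on the preimage under $u$ of a null set. Other test functions involving the solution are justified in the same way.

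\subsection{Scaling properties}\label{sub:scal}
For $\ell,\lambda>0$ and $z_0=(x_0,t_0)$ put
\[
\T(x,t)=\big(x_0+\ell\lambda^{-1}x,\ t_0+\ell^2\lambda^{-p}t\big),\qquad Q^\lambda_\ell(z_0)=\T(Q_1).
\]
Then $\T(Q_\theta)=Q^\lambda_{\theta\ell}(z_0)$ and $|Q^\lambda_\ell|=|Q_1|\,\ell^{n+2}\lambda^{-n-p}$. For fixed $\lambda$, these cylinders are the balls of the metric $\max\{\lambda|x-x'|,\lambda^{p/2}|t-t'|^{1/2}\}$. If $u$ solves \eqref{main}, then $\tilde u=\ell^{-1}u\circ\T$ has gradient $\lambda^{-1}Du\circ\T$ and solves \eqref{main} with
\begin{equation}\label{scal}
\tilde\A(z,s,\xi)=\lambda^{1-p}\A(\T z,\ell s,\lambda\xi),\qquad\tilde\F=\lambda^{-1}\F\circ\T,\qquad\tilde b=\ell\lambda^{-p}\,b\circ\T .
\end{equation}
The field $\tilde\A$ satisfies \eqref{struct} with $\mu/\lambda$ in place of $\mu$, and \eqref{growth} becomes
\[
|\tilde b|\le\ell\Lambda|D\tilde u|^p+\ell\lambda^{-p}|f\circ\T|.
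\]
Suppose that $\ell\le1\le\lambda$, that $\A$ is $(\delta,R)$-vanishing, and that $\Omega$ is $(\delta,R)$-flat. Then $\tilde\A$ is $(\delta,R/\ell)$-vanishing and the rescaled domain is $(\delta,R/\ell)$-flat.

\subsection{Energy and H\"older estimates}
In this subsection $u$ is a weak solution of \eqref{gen} in $Q\cap\Omega$ with $|u|\le M$, and $Q'\Subset Q$. We assume that for some $K\ge1$ and some function $g\ge0$,
\begin{equation}\label{Kg}
\langle X,Du\rangle\ge K^{-1}|Du|^p-g,\qquad|X|^{p'}+|b|\le K|Du|^p+g .
\end{equation}

\begin{lemma}\label{lm:energy}
We have $\int_{Q'}|Du|^p\,dz\le C\big(1+\int_Qg\,dz\big)$ with $C=C(p,K,M,Q',Q)$.
\end{lemma}
\begin{proof}
Use \eqref{chain} with $\Phi=\cosh(2K^2s)-1$ and $\varphi=\zeta^p$, where $\zeta$ is a cut-off function equal to $1$ on $Q'$. Since $K|\Phi_s|\le\Phi_{ss}/(2K)$, the gradient part of $b$ is absorbed on the left. Young's inequality handles the term with $D\varphi$.
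\end{proof}

We quote the following from \cite[Chapters III and IV, Theorems 1.1 and 1.2]{D}, and from \cite[Chapter V, \S1]{LSU} for $p=2$. The boundary results there are proved locally and only require a density condition on the complement of $\Omega$, which flatness provides.

\begin{theorem}[H\"older estimate]\label{thm:holder}
Let $p>1$, $m>(n+p)/p$ and $g\in L^m(Q)$, and let $\Omega$ be $(\frac18,R)$-flat. Then $u$ is H\"older continuous in $\overline{Q'}$, with exponent and norm controlled by $n,p,m,K,M,R,Q',Q$ and an upper bound for $\|g\|_{L^m(Q)}$.
\end{theorem}

\section{General arguments without PDEs}\label{sec:gen}
\subsection{Construction of a test function}
\begin{lemma}\label{lm:test}
Let $\tau>0$, let $E_1,\dots,E_J\subset(-2,2)$ be measurable, and put $\omega=\tau\sum_j|E_j|$. There are functions $\Psi_0=0,\Psi_1,\dots,\Psi_J\in W^{2,\infty}(-3,3)$ such that, with $h_j=(\Psi_{j-1}-\Psi_j)/\tau$,
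\[
h_j\ge0,\qquad0\le\Psi_j''\le1,\qquad\Psi_j''+h_j\ge\one_{E_j},\qquad|\Psi_j|+|\Psi_j'|\le C\omega^{1/3}
\]
a.e.\ in $(-3,3)$. Here $C$ is an absolute constant.
\end{lemma}
\begin{proof}
Suppose $\Psi_{j-1}\in W^{2,\infty}\cap H^1_0(-3,3)$ has been found, with $0\le\Psi_{j-1}''\le1$. Let $h_j$ be the unique minimizer of
\[
\int_{-3}^3\Big(\frac\tau2|h'|^2+\frac12\one_{E_j}(1-h)^2+\Psi_{j-1}''\,h\Big)ds
\]
among nonnegative $h\in H_0^1(-3,3)$, and set $\Psi_j=\Psi_{j-1}-\tau h_j$. Replacing $h$ by $\min\{h,1\}$ does not increase the functional, so $h_j\le1$. This is an obstacle problem with bounded data; hence $h_j\in W^{2,\infty}$ \cite[Chapter~IV]{KS}, and
\[
\Psi_j''\ge\one_{E_j}(1-h_j)\quad\text{a.e., with equality on }\{h_j>0\}.
\]
On $\{h_j=0\}$ we have $\Psi_j''=\Psi_{j-1}''$ a.e. It follows that $0\le\Psi_j''\le1$, $\Psi_j''+h_j\ge\one_{E_j}$, and $h_j\Psi_j''\le\one_{E_j}$. Consequently
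\[
\frac12\int|\Psi_j'|^2-\frac12\int|\Psi_{j-1}'|^2\le\int\Psi_j'(\Psi_j-\Psi_{j-1})'=\tau\int h_j\Psi_j''\le\tau|E_j|,
\]
and so $\int|\Psi_j'|^2\le2\omega$ for all $j$. The function $\Psi_j'$ is $1$-Lipschitz and has a zero, which gives $\frac13\max|\Psi_j'|^3\le\int|\Psi_j'|^2$. The last assertion follows.
\end{proof}

\subsection{An interpolation inequality}
The following is a form of Hedberg's argument \cite{H}.

\begin{lemma}\label{lm:hedberg}
Let $1\le m\le r<n+2$ and $k>0$. Let $f\ge0$ satisfy $k^{n+2-r}\int f^r\,dz\le1$, and put $\psi=(f/k)^m\one_{\{f>k\}}$. Then for every cylinder $Q$ in the domain of $f$,
\begin{equation}\label{hed}
\Big(\fint_Qf^m\,dz\Big)^{1/m}\le|Q|^{-\frac1{n+2}}\Big(1+\fint_Q\psi\,dz\Big).
\end{equation}
\end{lemma}
\begin{proof}
The left side is at most $k(1+\fint_Q\psi)$, and it is also at most $(|Q|^{-1}\int f^r)^{1/r}$. Take the geometric mean of these bounds with weights $1-\frac r{n+2}$ and $\frac r{n+2}$.
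\end{proof}

\section{Approximating gradients of solutions}\label{sec:app}
Given a solution $u$ and a function $w$, we measure the distance between their gradients by
\begin{equation}\label{W}
W:=\langle\A(z,u,Du)-\A(z,u,Dw),\,Du-Dw\rangle\ge0 .
\end{equation}

\subsection{Removing the large values of the data}
\begin{lemma}\label{lm:replace}
Let $u$ be a weak solution of \eqref{main} in $Q_3\cap\Omega$ with $|u|\le M$ and $|b|\le\Lambda|Du|^p+f_1+f_2$, where $0\le f_1,f_2\in L^1(Q_3)$. Put
\[
g=|\F|^p+f_1,\qquad S=Q_2\cap\{g>1\},\qquad\G'=\G\one_{\{g\le1\}}.
\]
There is $K=K(p,\Lambda)\ge\Lambda$ such that for each $h\in(0,1)$ there is a weak solution $w=w_h$ in $Q_2\cap\Omega$ of
\begin{equation}\label{eqw}
w_t=\div\big(\A(z,u,Dw)+\G'\big)+b',\qquad|b'|\le K(1+|Dw|^p)+f_2,
\end{equation}
with $|w|\le M+C(n,p,\Lambda)$. Moreover, for every $\sigma\in(0,1)$,
\begin{equation}\label{West}
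\limsup_{h\to0}\int_{Q_2}W\,dz\le\sigma\int_S|Du|^p\,dz+C(n,p,\Lambda,M,\sigma)\int_Sg\,dz .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{mono} we can fix $K\ge\Lambda$ such that, for any function $w$,
\begin{equation}\label{bsplit}
|b|\le K(1+|Dw|^p)+f_2+KW+g\one_S\quad\text{in }Q_2 .
\end{equation}
Let $\chi:\R\to[0,1]$ be continuous, equal to $1$ on $(-\infty,M]$ and to $0$ on $[M+1,\infty)$. Define
\begin{gather*}
T(z,\xi)=\min\{h^{-1},\,K(1+|\xi|^p)+f_2(z)\},\\
\mathcal B(z,s,\xi)=\chi(s)\min\{b^+(z),T(z,\xi)\}-\chi(-s)\min\{b^-(z),T(z,\xi)\}.
\end{gather*}
Let $u_h$ be the Steklov average of $u$. Then $|u_h|\le M$, and $\partial_tu_h$ is bounded. We take for $w$ a solution of the equation in \eqref{eqw} with $b'=\mathcal B(z,w,Dw)$ and $w=u_h$ on the parabolic boundary of $Q_2\cap\Omega$.

To see that $w$ exists, first prescribe $b'$ with $|b'|\le h^{-1}$. The resulting monotone problem has a unique solution \cite[Chapter~2, \S1]{L}. If $b_j'\rightharpoonup b'$ weakly in $L^2$, the solutions $w_j$ are precompact in $L^1$ by the Aubin-Lions lemma. Testing with $w_j-w$ and using \eqref{mono}, we get $w_j\to w$ in $L^p(W^{1,p})$. Hence $b'\mapsto\mathcal B(z,w,Dw)$ is a continuous compact self-map of $\{|b'|\le h^{-1}\}\subset L^2$, and Schauder's theorem applies.

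For $k\ge M+1$ we have $b'\le0$ on $\{w>k\}$. Since $|\G'|\le1$, testing with $(w-k)_+$ gives
\[
\sup_t\int_{B_2}(w-k)_+^2\,dx+\int_{Q_2}|D(w-k)_+|^p\,dz\le C|\{w>k\}|.
\]
The parabolic embedding \cite[Chapter~I, Proposition~3.1]{D} then yields
\[
\int_{Q_2}(w-k)_+^{p(n+2)/n}\,dz\le C|\{w>k\}|^{1+p/n}.
\]
Stampacchia's iteration gives $w\le M+C$. The lower bound is symmetric.

Let $d=u_h-w$. Where $d>0$ we have $\chi(w)=1$, and where $d<0$ we have $\chi(-w)=1$. Together with \eqref{bsplit}, this shows that
\[
(b-b')\sgn d\le\big(|b|-T(z,Dw)\big)_+\le KW+g\one_S+(|b|-h^{-1})_+ .
\]
Subtract the equation for $w$ from the averaged equation for $u$, and test with $\phi(d)$, where $\phi(s)=\sinh((K+1)s)$. The time term is nonnegative, and $\phi(d),\phi'(d)$ are bounded independently of $h$. The Steklov averages of the flux, of $Du$ and of $b$ converge in $L^{p'}$, $L^p$ and $L^1$, respectively. Therefore, as $h\to0$,
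\[
\int_{Q_2}\big(\phi'(d)-K|\phi(d)|\big)W\le C\int_S\big(|\G||Du-Dw|+g\big)+o(1)\Big(1+\int_{Q_2}|Dw|^p\Big).
\]
Here $\phi'-K|\phi|\ge1$. By \eqref{mono}, $|Du-Dw|^p+|Dw|^p\le C(W+1+|Du|^p)$. Young's inequality and the bound $|S|\le\int_Sg$ now give \eqref{West}.
\end{proof}

\subsection{The distribution of $(t,u)$}
The next estimate is what allows discontinuities in the $u$ variable. Its constant does not depend on a bound for $u$.

\begin{lemma}\label{lm:occ}
Let $Q\subset Q_1$. Let $u$ be a bounded weak solution of \eqref{gen} in $Q\cap\Omega$ with $\langle X,Du\rangle\ge K^{-1}|Du|^p-g$, where $K\ge1$ and $g\ge0$. Let $I$ be an open interval of length $4$, let $E\subset(-1,1)\times I$ be a Borel set, and let $0\le\varphi\in C_0^\infty(Q\cap\Omega)$. Then
\[
\int_Q\varphi\,\one_E(t,u)\min\{1,|Du|^p\}\,dz\le C\int_Qg\,dz+C|E|^{1/3}\int_Q\big(1+|X|^{p'}+|Du|^p+|b|\big)\,dz,
\]
where $C$ depends only on $K$ and $\|\varphi\|_{C^1}$.
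\end{lemma}
\begin{proof}
After a translation in $s$ we may take $I=(-2,2)$. By outer regularity and monotone convergence, we may also assume that $E$ is a finite union of half-open dyadic squares. For every small dyadic $\tau$ we then have $E=\bigcup_j[t_{j-1},t_j)\times E_j$ with $t_j=-1+j\tau$. Let $\Psi_j,h_j$ be given by Lemma~\ref{lm:test}; here $\omega=|E|$. Fix $\chi\in C_0^\infty(-3,3)$ with $0\le\chi\le1$ and $\chi=1$ on $I$. For $t\in[t_{j-1},t_j)$ put
\[
\theta_\tau(t)=\frac{t-t_{j-1}}\tau,\qquad\Phi(t,s)=\chi(s)\big[(1-\theta_\tau)\Psi_{j-1}(s)+\theta_\tau\Psi_j(s)\big].
\]
Then $-\Phi_t=\chi h_j$ and $|\Phi|+|\Phi_s|\le C|E|^{1/3}$. Moreover $|\Phi_{ss}-\chi\bar m|\le C|E|^{1/3}$, where
\[
\bar m=(1-\theta_\tau)\Psi_{j-1}''+\theta_\tau\Psi_j''\in[0,1].
\]
Since $\Psi_j''+h_j\ge\one_{E_j}$,
\[
\chi\bar m\langle X,Du\rangle+\chi h_j\ge K^{-1}\theta_\tau\,\one_E(t,u)\min\{1,|Du|^p\}-g\quad\text{a.e.}
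\]
Now \eqref{chain} gives the asserted inequality with an additional factor $\theta_\tau$ in the integrand on the left. Finally, $\theta_\tau\to\frac12$ weakly$^*$ in $L^\infty$ as $\tau\to0$.
\end{proof}

\subsection{A compactness argument}
\begin{lemma}\label{lm:approx}
There are $N\ge2$ and $c_0\in(0,1)$, depending only on $n,p,\Lambda$, with the following property. For every $\e>0$ and $m>(n+p)/p$ there is $\delta=\delta(\e,m,n,p,\Lambda)\in(0,\frac18]$ such that the following holds. Assume that $\mu\le\delta$, that $\A$ is $(\delta,4)$-vanishing in $Q_1$, and that $\Omega$ is $(\delta,4)$-flat with $0\in\Omega$. Let $u,w$ be bounded weak solutions in $Q_1\cap\Omega$ of
\begin{align*}
u_t&=\div\big(\A(z,u,Du)+\G\big)+b,&|b|&\le\delta|Du|^p+\phi,\\
w_t&=\div\big(\A(z,u,Dw)+\G'\big)+b',&|b'|&\le\delta|Dw|^p+\phi'.
\end{align*}
Suppose that $\osc_{Q_1}w\le1$ and, with norms over $Q_1$,
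\[
\|\G\|_{L^{p'}}+\|\phi\|_{L^1}+\|\G'\|_{L^\infty}+\|\phi'\|_{L^m}+\|W\|_{L^1}\le\delta .
\]
Then:
\begin{enumerate}
\item[(i)] $\int_{Q_{1/2}\cap\{|Du|>N\}}|Du|^p\,dz\le\e$;
\item[(ii)] if $\osc_{Q_{1/20}}w\ge\frac1{20}$, then $|Q_{1/10}\cap\{|Du|>c_0\}|\ge c_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: the constants.} Let $\mathcal V$ be the set of continuous functions $v$ with $|v|\le1$ that are weak solutions of $v_t=\div\ba(t,Dv)$ in $Q_{3/4}\cap\Pi$. Here $\Pi$ may be $\R^n$ or any open half-space, and $\ba$ may be any field satisfying \eqref{struct} with $\mu=0$. By Theorem~\ref{thm:lip}, there is $N\ge2$ such that $|Dv|\le N/2$ in $Q_{1/2}$ for all $v\in\mathcal V$. We claim that for some $c_0\in(0,1)$,
\begin{equation}\label{c0}
v\in\mathcal V,\quad\osc_{Q_{1/20}}v\ge\tfrac1{20}\quad\Longrightarrow\quad|Q_{1/10}\cap\{|Dv|>c_0\}|>c_0 .
\end{equation}
Otherwise there are $v_j\in\mathcal V$ with this oscillation and with $Dv_j\to0$ in $L^p(Q_{1/10})$. By Theorem~\ref{thm:holder}, a subsequence converges uniformly in $\overline{Q_{1/10}}$ to a function of $t$ alone. If $B_{1/10}\subset\Pi_j$ for infinitely many $j$, the equations show that the limit is constant. If not, the boundary condition shows that it is zero. Both cases contradict the lower bound on the oscillation.

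\emph{Step 2: a limit.} Suppose that the lemma fails for some $\e$ and $m$. Then there is a sequence of counterexamples, indexed by $k$, with $\delta=1/k$. We pass to subsequences without mention.

If $B_1\subset\Omega_k$ for all $k$, put $\Pi=\R^n$ and subtract constants from $w_k$ so that $|w_k|\le1$. Otherwise we may assume that there are points $y_k\in\partial\Omega_k\cap B_1$, and then $|w_k|\le1$ automatically. In this case flatness in $B_2(y_k)$ gives an open half-space $\Pi$, with $0\in\overline\Pi$, such that for large $k$ any given compact subset of $B_1\cap\Pi$ lies in $\Omega_k$, and any given compact subset of $B_1\setminus\overline\Pi$ misses $\Omega_k$. Put $O=Q_{3/4}\cap\Pi$.

By Theorem~\ref{thm:holder} and Lemma~\ref{lm:energy}, $w_k\to v$ locally uniformly in $Q_1$ and $Dw_k\rightharpoonup Dv$ in $L^p(Q_{3/4})$. The limit $v$ vanishes outside $\Pi$. Since $W_k\to0$ in $L^1$, inequality \eqref{mono} gives
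\begin{equation}\label{uw}
Du_k-Dw_k\to0\quad\text{in }L^p(Q_{3/4}).
\end{equation}
In particular $b_k,b_k'\to0$ in $L^1(Q_{3/4})$. Also $X_k:=\A_k(z,u_k,Dw_k)\rightharpoonup X$ in $L^{p'}(Q_{3/4})$, and $v_t=\div X$ in $O$.

\emph{Step 3: freezing the field.} By \eqref{struct} and \eqref{uw}, the difference of the fluxes in the equations for $u_k$ and $w_k$ tends to zero in $L^1(Q_{3/4})$. Fix $\zeta\in C_0^\infty(B_{3/4}\cap\Pi)$ with integral $1$. Then the derivative of $t\mapsto\int(u_k-w_k)\zeta\,dx$ tends to zero in $L^1$. Poincar\'e's inequality and \eqref{uw} therefore give constants $c_k$ such that $u_k-w_k-c_k\to0$ in $L^1(Q_{3/4})$. With $I_k=(c_k-2,c_k+2)$ we get
\[
|Q_{3/4}\cap\{u_k\notin I_k\}|\to0.
\]
Let $\ba_k,\beta_k,\gamma_k$ be given by Definition~\ref{def:van} for $B_1$, $(-1,1)$ and $I_k$. We claim that
\begin{equation}\label{ek}
e_k:=X_k-\ba_k(t,Dw_k)\to0\quad\text{locally in measure in }O.
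\end{equation}
Fix $\sigma\in(0,1)$. The sets $E_k=\{\gamma_k>\sigma\}\subset(-1,1)\times I_k$ satisfy $|E_k|\to0$. Apply Lemma~\ref{lm:occ} to $u_k$ in $Q_{3/4}$, with $g=C(\mu_k^p+|\G_k|^{p'})$. It shows that the part of $\{(t,u_k)\in E_k,\ |Du_k|>\sigma\}$ lying in a fixed compact subset of $O$ has measure tending to zero. The same is true of $\{u_k\notin I_k\}$, $\{\beta_k>\sigma\}$ and $\{|Du_k-Dw_k|>\sigma\}$. Outside these four sets, either $\beta_k+\gamma_k(t,u_k)\le2\sigma$ or $|Dw_k|\le2\sigma$. Hence, there,
\[
|e_k|\le2\sigma(1+|Dw_k|^{p-1})+C(\mu_k+2\sigma)^{p-1}.
\]
As $Dw_k$ is bounded in $L^p$ and $\sigma$ is arbitrary, \eqref{ek} follows.

\emph{Step 4: strong convergence in $O$.} We use a monotonicity argument of a familiar type (compare \cite{BM}). Let $0\le\varphi\in C_0^\infty(O)$. Test the equation for $w_k-v$ with $\varphi(w_k-v)$. Uniform convergence and $Dw_k\rightharpoonup Dv$ give
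\[
\int\varphi\langle X_k,Dw_k-Dv\rangle\,dz\to0.
\]
We also have
\[
\int\varphi\langle\ba_k(t,Dv),Dw_k-Dv\rangle\,dz\to0.
\]
Indeed, by \eqref{struct}, up to an error that is small uniformly in $k$, we may replace $\ba_k(t,Dv)$ by $\ba_k(t,\Xi)$ with $\Xi$ smooth and close to $Dv$ in $L^p$. The fields $\varphi\,\ba_k(t,\Xi)$ are equicontinuous in $x$, uniformly in $t$. We may thus mollify them in $x$, again with a uniformly small error, and integrate by parts.

Consequently $Y_k:=\langle X_k-\ba_k(t,Dv),Dw_k-Dv\rangle$ satisfies $\int\varphi Y_k\to0$. By \eqref{basic},
\begin{equation}\label{Yk}
Y_k\ge c|Dw_k|^p-C(1+|Dv|^p).
\end{equation}
By \eqref{ek}, $Y_k-P_k\to0$ locally in measure, where
\[
P_k=\langle\ba_k(t,Dw_k)-\ba_k(t,Dv),Dw_k-Dv\rangle\ge0 .
\]
So the negative parts of $Y_k$ tend to zero locally in measure, and by \eqref{Yk} they are dominated. It follows that $Y_k\to0$ in $L^1_{loc}(O)$. Then $P_k\to0$ locally in measure, and by \eqref{mono} so does $Dw_k-Dv$. By \eqref{Yk}, the functions $|Dw_k|^p$ are locally equi-integrable. Thus $Dw_k\to Dv$ in $L^p_{loc}(O)$.

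We may assume that $\ba_k(\cdot,\xi)\to\ba(\cdot,\xi)$ weakly$^*$ in $L^\infty(-1,1)$ for all rational $\xi$. The inequalities \eqref{struct} pass to the limit with $\mu=0$, and $\ba$ extends continuously to all $\xi$. Approximating $Dv$ by simple functions, we get $\ba_k(t,Dv)\rightharpoonup\ba(t,Dv)$ in $L^{p'}(O)$. Since $X_k-\ba_k(t,Dv)\to0$ locally in measure, $X=\ba(t,Dv)$ in $O$. Hence $v\in\mathcal V$.

\emph{Step 5: conclusion.} Apply \eqref{chain} to $w_k$, with $\Phi''=\one_{(-\sigma,\sigma)}$ and $\Phi(0)=\Phi'(0)=0$. Since $|\Phi|,|\Phi'|\le\sigma$ on $[-1,1]$, we obtain
\[
\limsup_{k\to\infty}\int_{Q_{1/2}\cap\{|w_k|<\sigma\}}|Dw_k|^p\,dz\le C\sigma .
\]
The set $\overline{Q_{1/2}}\cap\{|v|\ge\sigma/2\}$ is a compact subset of $O$, and on the rest of $Q_{1/2}$ we have $|w_k|<\sigma$ for large $k$. Therefore
\[
\limsup_{k\to\infty}\int_{Q_{1/2}}|Dw_k-Dv|^p\,dz\le C\sigma+C\int_{Q_{1/2}\cap\{|v|<\sigma/2\}}|Dv|^p\,dz .
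\]
The right side tends to zero with $\sigma$. By \eqref{uw}, $Du_k\to Dv$ in $L^p(Q_{1/2})$. Since $|Dv|\le N/2$ there, (i) holds for large $k$. If the hypothesis of (ii) holds for infinitely many $k$, then it holds for $v$, and \eqref{c0} gives the conclusion of (ii) for large $k$. This is a contradiction.
\end{proof}

\section{$L^q$ estimates for spatial gradients}\label{sec:Lq}
\subsection{A level set inequality}
Let $N$ and $c_0$ be the constants of Lemma~\ref{lm:approx}.

\begin{proposition}\label{prop:level}
Let $\e\in(0,1)$ and $m>(n+p)/p$. There are $\delta=\delta(\e,m,n,p,\Lambda)>0$ and, for all $M,R>0$, constants $L\ge1$ and $C$ depending also on $M,R$, with the following property. Let $\A$ be $(\delta,R)$-vanishing in $Q_3$ and let $\Omega$ be $(\delta,R)$-flat. Let $u,f_1,f_2,g$ be as in Lemma~\ref{lm:replace}. Suppose that $f_2$ satisfies \eqref{hed}, with some $\psi\ge0$, for all cylinders $Q\subset Q_3$. Then
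\begin{equation}\label{level}
\int_{Q_1\cap\{|Du|>NL\}}|Du|^p\,dz\le\e\int_{Q_3\cap\{|Du|>c_0L\}}|Du|^p\,dz+C\int_{Q_3}\big(g\one_{\{g>1\}}+\psi\big)\,dz .
\end{equation}
\end{proposition}
\begin{proof}
Put $H_0=g\one_{\{g>1\}}+\psi$. By Lemma~\ref{lm:energy} and \eqref{hed},
\[
\int_{Q_1}|Du|^p\,dz\le C\Big(1+\int_{Q_3}H_0\,dz\Big).
\]
So we may assume that $\int_{Q_3}H_0\le1$. Then $\int_{Q_1}|Du|^p\le C$ and $\|f_2\|_{L^m(Q_3)}\le C$.

Let $\delta$ be given by Lemma~\ref{lm:approx} for $\e_1=\min\{\e c_0^{1+p}/2,|Q_{1/2}|\}$. Let $w=w_h$ and $K$ be given by Lemma~\ref{lm:replace}, and set
\[
H=H_0+W,\qquad\ell_0=\min\{R/4,\ \delta/K\}\le\tfrac18 .
\]
For $z\in Q_1\cap\Omega$, $0<\ell\le\ell_0$ and $L\ge1$, the cylinder $Q^L_\ell(z)$ lies in $Q_{3/2}$. We call it \emph{good} if
\begin{equation}\label{good}
\osc_{Q_\ell^L(z)}w\le\ell\qquad\text{and}\qquad\fint_{Q^L_\ell(z)}H\,dz\le1 .
\end{equation}

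\emph{Choice of $L$.} By Theorem~\ref{thm:holder}, $w$ is H\"older continuous in $Q_{3/2}$, uniformly in $h$. Hence, for large $L$, the first condition in \eqref{good} holds for $\ell=\ell_0$ and all $z$.

Next, rescale $u$ and $w$ from a good cylinder to $Q_1$ as in Subsection~\ref{sub:scal}, with $\lambda=L$. The rescaled field is $(\delta,4)$-vanishing, the rescaled domain is $(\delta,4)$-flat, and $\osc_{Q_1}\tilde w\le1$. The coefficients of $|D\tilde u|^p$ and $|D\tilde w|^p$ in the bounds for the sources are at most $\ell K\le\delta$. Furthermore, \eqref{good} gives
\[
\tilde\mu\le L^{-1},\qquad|\tilde\G'|\le L^{1-p},\qquad\int_{Q_1}\big(|\tilde\G|^{p'}+\tilde W+\ell L^{-p}f_1\circ\T\big)\,dz\le CL^{-p},
\]
and \eqref{hed} gives
\[
\big\|\ell L^{-p}(K+f_2\circ\T)\big\|_{L^m(Q_1)}\le CL^{-p}+C\ell L^{-p}|Q_\ell^L|^{-\frac1{n+2}}\le CL^{-p}+CL^{-\frac\kappa{n+2}} .
\]
Since $\kappa>0$, we can fix $L$, independent of $h$, so large that Lemma~\ref{lm:approx} also applies in every good cylinder. Scaling back, a good cylinder satisfies
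\begin{equation}\label{gi}
\int_{Q^L_{\ell/2}(z)\cap\{|Du|>NL\}}|Du|^p\,dz\le\e_1L^p\,\frac{|Q^L_\ell|}{|Q_1|},
\end{equation}
and
\begin{equation}\label{gii}
\osc_{Q^L_{\ell/20}(z)}w\ge\frac\ell{20}\quad\Longrightarrow\quad\big|Q^L_{\ell/10}(z)\cap\{|Du|>c_0L\}\big|\ge c_0\frac{|Q^L_\ell|}{|Q_1|}.
\end{equation}

\emph{Stopping time.} We claim that, with $C$ independent of $h$,
\begin{equation}\label{pre}
\int_{Q_1\cap\{|Du|>NL\}}|Du|^p\,dz\le\frac\e2\int_{Q_2\cap\{|Du|>c_0L\}}|Du|^p\,dz+C\int_{Q_2}H\,dz .
\end{equation}
If $\int_{Q_2}H>|Q^L_{\ell_0}|$, this follows from $\int_{Q_1}|Du|^p\le C$. Otherwise all the cylinders $Q^L_{\ell_0}(z)$ are good.

Let $E$ be the set of $z\in Q_1\cap\Omega$ with $|Du(z)|>NL$ that are Lebesgue points of $|Du|^p\one_{\{|Du|>NL\}}$. For $z\in E$, the cylinders $Q^L_{20^{-j}\ell_0}(z)$, $j\ge0$, cannot all be good. Otherwise \eqref{gi} and $\e_1\le|Q_{1/2}|$ would give $|Du(z)|\le L$. So there is $\ell_z\le\ell_0/20$ such that $Q^L_{20\ell_z}(z)$ is good and $Q^L_{\ell_z}(z)$ is not. Vitali's lemma gives points $z_i\in E$, with $\ell_i=\ell_{z_i}$, such that the cylinders $Q^L_{2\ell_i}(z_i)$ are disjoint and the cylinders $Q^L_{10\ell_i}(z_i)$ cover $E$.

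If the first condition in \eqref{good} fails for $Q^L_{\ell_i}(z_i)$, we use \eqref{gii} with $\ell=20\ell_i$. If the second fails, then $|Q^L_{\ell_i}|<\int_{Q^L_{\ell_i}(z_i)}H$. In either case,
\[
L^p\frac{|Q^L_{20\ell_i}|}{|Q_1|}\le c_0^{-1-p}\int_{Q^L_{2\ell_i}(z_i)\cap\{|Du|>c_0L\}}|Du|^p\,dz+C\int_{Q^L_{2\ell_i}(z_i)}H\,dz .
\]
Summing \eqref{gi} with $\ell=20\ell_i$ over $i$ gives \eqref{pre}.

Finally, let $h\to0$ in \eqref{pre} and use \eqref{West}, with $\sigma$ so small that $C\sigma\le\e/2$. Since
\[
\int_S|Du|^p\,dz\le\int_{Q_2\cap\{|Du|>L\}}|Du|^p\,dz+L^p\int_Sg\,dz,
\]
we obtain \eqref{level}.
\end{proof}

\subsection{Proof of the main gradient estimate}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
To prove \eqref{est} with $(r,\nu)=(q,1)$, for any $q>1$, we take $f_1=|f|$, $f_2=0$ and $m=n+2$. The terms below that involve $f_2$ are then omitted. For the second case of \eqref{rnu} we take $f_1=0$ and $f_2=|f|$, and we may assume $0<\Gamma:=\int_{Q_4}|f|^r<\infty$. In this case
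\begin{equation}\label{ident}
(n+2-r)\,pq=r\kappa,\qquad\nu\,(pr-n-p)=pq-n-p .
\end{equation}
Hence $(n+p)/p<r<n+2$, and we let $m$ be the midpoint of $(n+p)/p$ and $r$. In both cases put $g=|\F|^p+f_1$.

Let $\e$ be chosen below, and let $\delta,L$ be given by Proposition~\ref{prop:level}. Define
\[
\Theta=N/c_0\ge2,\qquad\lambda_j=12\,\Theta^j,\qquad\rho_0=\tfrac72,\qquad\rho_{j+1}=\rho_j-3/\lambda_j,
\]
so that $\rho_j\ge3$ for all $j$. Put
\[
a_j=\int_{Q_{\rho_j}\cap\{|Du|>c_0L\lambda_j\}}|Du|^p\,dz,\qquad k_j=\big(\lambda_j^\kappa/\Gamma\big)^{\frac1{n+2-r}} .
\]
Cover $Q_{\rho_{j+1}}$ by cylinders $Q^{\lambda_j}_1(z_i)$ with $z_i\in Q_{\rho_{j+1}}$, in such a way that the cylinders $Q_3^{\lambda_j}(z_i)$ have overlap at most $C_n$. The latter are contained in $Q_{\rho_j}$.

Rescale each of them to $Q_3$, using $\ell=1$ and $\lambda=\lambda_j$. This preserves $M$, $\Lambda$, $\delta$ and $R$, and it multiplies $g$ and $f_2$ by $\lambda_j^{-p}$. The rescaled function $\tilde f_2$ satisfies
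\[
(\lambda_j^{-p}k_j)^{n+2-r}\int_{Q_3}\tilde f_2^{\,r}\,dz\le\lambda_j^{-\kappa}k_j^{n+2-r}\,\Gamma=1 .
\]
So Lemma~\ref{lm:hedberg} applies with $k=\lambda_j^{-p}k_j$. We use \eqref{level}, scale back, and sum over $i$. Since $NL\lambda_j=c_0L\lambda_{j+1}$, the result is
\begin{equation}\label{rec}
a_{j+1}\le C_n\e\,a_j+C\int_{Q_4\cap\{g>\lambda_j^p\}}g\,dz+C\lambda_j^p\int_{Q_4\cap\{f_2>k_j\}}(f_2/k_j)^m\,dz .
\end{equation}
Choose $\e$ by $C_n\e\,\Theta^{p(q-1)}=\frac12$. Then $\delta$ depends only on $n,p,q,\Lambda$.

The sequences $\lambda_j$ and $k_j$ are geometric, and $\lambda_j^{pq}=k_j^r\,\Gamma^{\nu-1}$ by \eqref{ident}. Therefore
\[
\sum_j\lambda_j^{p(q-1)}\int_{\{g>\lambda_j^p\}}g\,dz\le C\int_{Q_4}g^q\,dz
\]
and, because $r>m$,
\[
\sum_j\lambda_j^{pq}\int_{\{f_2>k_j\}}(f_2/k_j)^m\,dz=\Gamma^{\nu-1}\int_{Q_4}f_2^m\sum_{j:\,k_j<f_2}k_j^{r-m}\,dz\le C\,\Gamma^\nu .
\]
Multiply \eqref{rec} by $\lambda_{j+1}^{p(q-1)}$ and sum over $0\le j<J$. All $a_j$ are finite, so the first term on the right can be absorbed. Letting $J\to\infty$, we find
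\[
\int_{Q_3}|Du|^{pq}\,dz\le C+C\sum_{j\ge0}\lambda_j^{p(q-1)}a_j\le C\Big(1+a_0+\int_{Q_4}g^q\,dz+\Gamma^\nu\Big).
\]
By Lemma~\ref{lm:energy}, $a_0\le C\big(1+\int_{Q_4}(|\F|^p+|f|)\,dz\big)$. This proves \eqref{est}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $t\notin(0,T)$ put $\A=(\mu^2+|\xi|^2)^{\frac{p-2}2}\xi$ and $\F=0$, $b=f=0$. After enlarging $\Lambda$ by an amount depending on $p$, the extended field satisfies \eqref{struct} and is $(\delta,R)$-vanishing in $\R^{n+1}$. Extend $u$ by zero for $t<0$. For $t>T$, extend it by the solution with initial value $u(\cdot,T)$ and zero lateral values; this solution is bounded by $M$. Now cover $\overline\Omega\times[0,T]$ by finitely many translates of $Q_3$ and apply Theorem~\ref{thm:main}.
\end{proof}

\section{Sharpness of the hypotheses}\label{sec:sharp}
In this section we prove Theorem~\ref{thm:sharp}. We write $X\approx Y$ if $X/Y$ lies between two positive constants.

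\subsection{The exponents}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Choose nontrivial nonnegative functions $\eta\in C_0^\infty(-1,1)$ and $\zeta\in C_0^\infty(\frac14,\frac12)$, and let
\[
U(x,t)=\eta(t)\int_{|x|}^\infty\zeta(s)^{\frac1{p-1}}\,ds .
\]
Then $U\in C_0^1(Q_1)$, and $U_t-\div(|DU|^{p-2}DU)$ is bounded. A \emph{copy} of $U$ is a function $\ell\,U\circ\T^{-1}$. It is supported in $Q_\ell^\lambda(z_0)$, its gradient has size $\lambda$, and its source is at most $C\lambda^p/\ell$.

For large $j$ let $\lambda=2^j$. If $pq>n+p$, let $u_j$ be one copy with $\ell^{n+2}=\lambda^{n+p-pq}$. If $pq\le n+p$, let $u_j$ be a sum of $\lceil\lambda^{n+p-pq}\rceil$ disjoint copies with $\ell=1$. These fit side by side in $B_3$, since $n+p-pq<n$. In both cases $u_j$ is supported in a time slab of length at most $2\lambda^{-p}$, on a set of measure at most $C\lambda^{-pq}$. Moreover
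\[
|u_j|\le C,\qquad|Du_j|\le C\lambda,\qquad\int|Du_j|^{pq}\,dz\approx1,\qquad|b_j|\le C\lambda^{pq/r}.
\]
Place the slabs disjointly inside $Q_3$. Then $u=\sum u_j$ is a bounded weak solution with $Du\notin L^{pq}(Q_3)$, and $\int|b|^{r_1}\le C\sum_j2^{jpq(r_1/r-1)}<\infty$ for $r_1<r$.

As for $\nu$, take $\ell=1$ and let $\lambda\to\infty$. If $pq>n+p$, one copy has $\int|Du|^{pq}\approx\lambda^{pq-n-p}$ and $\int|b|^r\le C\lambda^{pr-n-p}$, and we use \eqref{ident}. If $pq\le n+p$, a sum of about $\lambda^{n+p}$ disjoint copies has $\int|Du|^{pq}\approx\lambda^{pq}$ and $\int|b|^q\le C\lambda^{pq}$.
\end{proof}

\subsection{The dependence on $u$}
The next construction is self-similar and one-dimensional. For linear equations with coefficients measurable in $(x,t)$, counterexamples in one space dimension were given by Krylov \cite{Kr2}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
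Put
\[
\alpha=\frac{pq-p-1}{pq-p+2}\in(0,1),\qquad\theta=p-\alpha(p-2),\qquad\gamma=(1-\alpha)(p-1)=\theta-1-\alpha .
\]
Then $pq(1-\alpha)=1+\theta$. So, for $\varrho(y,t)=|y|+|t|^{1/\theta}$, the function $\varrho^{\alpha-1}$ belongs to $L^p_{loc}(\R^2)$ but is not in $L^{pq}$ near the origin.

Let $P$ be a smooth even function with $P''>0$ and $P(\eta)=|\eta|^{1+\alpha}$ for $|\eta|\ge1$. Let $\psi(\eta)=(1+\eta^2)^{-\gamma/2}$. For constants $K,T\ge1$ and $t\neq0$ define
\[
\U(y,t)=|t|^{\frac{1+\alpha}\theta}\big[P(\eta)+K\sgn(t)\,\psi(\eta/T)\big],\qquad\eta=y|t|^{-1/\theta}.
\]
Both $\U$ and $v:=\U_y$ extend continuously to $t=0$, with $\U(y,0)=|y|^{1+\alpha}$. With $\mathcal Lh=(1+\alpha)h-\eta h'$, we compute
\begin{align*}
\U_t&=\theta^{-1}|t|^{-\gamma/\theta}\big[\sgn(t)\,\mathcal LP(\eta)+K(\mathcal L\psi)(\eta/T)\big],\\
\U_{yy}&=|t|^{\frac{\alpha-1}\theta}\big[P''(\eta)+K\sgn(t)\,T^{-2}\psi''(\eta/T)\big].
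\end{align*}
The function $\mathcal LP$ is bounded and supported in $[-1,1]$, and $\psi\le\mathcal L\psi\le C\psi$. Also $P''\approx(1+|\eta|)^{\alpha-1}$, whereas
\[
T^{-2}|\psi''(\eta/T)|\le C(T+|\eta|)^{-2}\le CT^{-1-\alpha}(1+|\eta|)^{\alpha-1}.
\]
Choosing first $K$ and then $T$ large, we obtain
\begin{equation}\label{Uest}
\U_t\approx\varrho^{-\gamma},\qquad v_y=\U_{yy}\approx\varrho^{\alpha-1}.
\end{equation}
For $t\ne0$, the map $v(\cdot,t)$ is a diffeomorphism of $\R$. So we can define $\sa$ by $\sa(t,v(y,t))=\U_t/v_y^{p-1}$, and $\sa\approx1$ by \eqref{Uest}. Since $v_t=\partial_y\U_t$ in the sense of distributions, $u(x,t)=v(x_1,t)$ has the required properties.
\end{proof}

\subsection{The boundedness of the solution}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}(iii)]
Mollify $\U$ at scale $\sigma$ in $y$ and $\sigma^\theta$ in $t$. The resulting smooth function $\U^\sigma$ satisfies \eqref{Uest} with $\varrho+\sigma$ in place of $\varrho$. Moreover $\U^\sigma$ and $\U^\sigma_y$ are locally bounded. These bounds are uniform for small $\sigma$.

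Let $\zeta\in C_0^\infty(\{1<|x|<3\}\times(-1,1))$ equal $1$ near $\{|x|=2,\ t=0\}$, and put
\[
V=\zeta\,\U^\sigma(|x|-2,t)\frac x{|x|},\qquad Z^\sigma=\div V .
\]
Let $O=\{\,||x|-2|\le\rho_0,\ |t|\le\rho_0\}$ with $\rho_0$ small and fixed. In $O$ the function $Z^\sigma$ is radial in $x$. For small $\sigma$, its radial derivative there is
\[
\partial_{|x|}Z^\sigma=\U^\sigma_{yy}+O(1)\approx(\varrho+\sigma)^{\alpha-1}.
\]
So we can define $\sa^\sigma$ by $\sa^\sigma(t,Z^\sigma)=\U_t^\sigma/(\partial_{|x|}Z^\sigma)^{p-1}$ in $O$. Extend it in $s$ by its endpoint values, and by $1$ for $|t|>\rho_0$. Then $\sa^\sigma\approx1$, and $\sa^\sigma$ is Lipschitz in $s$ with some constant $K_\sigma$. We have
\[
Z^\sigma_t=\div\big(\sa^\sigma(t,Z^\sigma)|DZ^\sigma|^{p-2}DZ^\sigma+\G^\sigma\big),\qquad\G^\sigma:=V_t-\sa^\sigma(t,Z^\sigma)|DZ^\sigma|^{p-2}DZ^\sigma .
\]
The field $\G^\sigma$ vanishes in $O$, so it is bounded uniformly in $\sigma$. The quantities $\sup|Z^\sigma|$ and $\int|DZ^\sigma|^p$ are also uniformly bounded, while $\int|DZ^\sigma|^{pq}\to\infty$ as $\sigma\to0$.

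For each $j\ge1$ choose $\sigma$ with $\int|DZ^\sigma|^{pq}\ge2^j$, and put $H=\max\{1,K_\sigma\}$. For $\rho\in(0,1)$ let $\tau=\rho^pH^{2-p}$. The function $HZ^\sigma(x/\rho,t/\tau)$ solves an equation of the required form with the coefficient $\sa^\sigma(t/\tau,s/H)$, which is $1$-Lipschitz in $s$. For this function,
\[
\int|\F|^{pq}\,dz\le C\omega,\qquad\int|Du|^{pq}\,dz\ge2^j\omega,\qquad\sup_t\int u^2\,dx+\int|Du|^p\,dz\le CH^2\rho^n\le C\omega,
\]
where $\omega=H^{pq+2-p}\rho^{n+p-pq}$.

As $\rho\to0$, the numbers $\omega$, $\tau$ and $\rho^n/\omega$ all tend to zero, because $p<pq<n+p$. Fix $\rho$ so small that $\omega,\tau\le2^{-j}$ and that $\lceil2^{-j}/\omega\rceil$ disjoint balls of radius $3\rho$ fit into $B_3$. Let $u_j$ be the sum of the corresponding spatial translates. Finally, translate the $u_j$ and their coefficients into disjoint time slabs of $Q_3$, put $\sa=1$ at all other times, and let $u=\sum u_j$.

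Then $u$ is a weak solution with $\F\in L^{pq}$ and $\int_{Q_3}|Du|^{pq}\ge\sum_j1=\infty$. The field is $(\delta,\delta)$-vanishing for every $\delta>0$, so $u$ is unbounded by Theorem~\ref{thm:main}.
\end{proof}

\appendix
\section{A Lipschitz estimate for the frozen equation}
Gradient bounds of the following type are known; see \cite[Chapter~VIII]{D} and \cite{An,BDGLS,KuM}. We include a proof that covers all $p>1$, fields that are only measurable in $t$, and flat boundaries.

\begin{theorem}\label{thm:lip}
Let $\ba(t,\xi)$ satisfy \eqref{struct} with $\mu=0$, and let $\Pi$ be $\R^n$ or an open half-space. Let $v$ be a continuous weak solution of $v_t=\div\ba(t,Dv)$ in $Q_{3/4}\cap\Pi$ with $|v|\le1$. Then $|Dv|\le C(n,p,\Lambda)$ a.e.\ in $Q_{1/2}$.
\end{theorem}
\begin{proof}
In Steps 1--3 we assume $\Pi=\R^n$.

\emph{Step 1: regularization.} For small $\e>0$ put $\omega(s)=\min\{\max\{s,\e\},\e^{-1}\}^{p-2}$. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ on $[0,2]$ and $\chi=0$ on $[3,\infty)$. Consider the field
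\[
\chi(\e|\xi|)\,\ba(t,\xi)+C_0\,\e^{2-p}\,(|\xi|-\e^{-1})_+\frac\xi{|\xi|}.
\]
For $C_0=C_0(n,p,\Lambda)$ large, its derivative in $\xi$ is bounded above, and positive definite from below, by multiples of $\min\{|\xi|,\e^{-1}\}^{p-2}$. Mollify this field in $\xi$ at scale $\e$ and subtract the value at $\xi=0$. We get a field $\ba_\e$, smooth in $\xi$, with
\begin{equation}\label{aeps}
\ba_\e(t,0)=0,\qquad\langle\partial_\xi\ba_\e\,\zeta,\zeta\rangle\ge c\,\omega(|\xi|)|\zeta|^2,\qquad|\partial_\xi\ba_\e|\le C\omega(|\xi|).
\end{equation}
As $\e\to0$, $\ba_\e\to\ba$ uniformly for $\xi$ in bounded sets.

Let $v_h$ be a space-time mollification of $v$. Let $V$ solve $V_t=\div\ba_\e(t,DV)$ in $Q_{2/3}$ with $V=v_h$ on the parabolic boundary. Then $|V|\le1$. For fixed $\e$ the equation is uniformly parabolic. Difference quotients and the De Giorgi-Nash-Moser theory \cite[Chapter~III]{LSU} show that $DV$ is continuous, and that each derivative $D_eV$ is a local weak solution of $\partial_tD_eV=\div(\partial_\xi\ba_\e(t,DV)\,DD_eV)$.

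\emph{Step 2: a uniform bound.} Let $p_*=\min\{p,2\}$. Let $d(z)$ be the distance from $z$ to the complement of $Q_{3/5}$ in the metric $\max\{|x-x'|,|t-t'|^{1/p_*}\}$. Let $d\,|DV|$ attain its maximum $K$ at $z_0$, and put $\lambda=|DV(z_0)|$. It suffices to bound $K$, so assume $K\ge8$. Then $\lambda\ge1$, and $|DV|\le2\lambda$ within distance $K/(2\lambda)$ of $z_0$. Since $\lambda^2\omega(\lambda)\ge\lambda^{p_*}$, the function
\[
\tilde V(x,t)=V\Big(x_0+\frac x\lambda,\ t_0+\frac t{\lambda^2\omega(\lambda)}\Big)
\]
is defined in $Q_{2\rho}$, where $2\rho=(K/2)^{p_*/2}\ge2$. There it satisfies $|\tilde V|\le1$ and $|D\tilde V|\le2$, and $|D\tilde V(0)|=1$.

The function $\tilde V$ solves $\tilde V_t=\div\tilde\ba(t,D\tilde V)$, where $\tilde\ba(\cdot,\xi)=\ba_\e(\cdot,\lambda\xi)/(\lambda\omega(\lambda))$. By \eqref{aeps}, with constants depending only on $n,p,\Lambda$, the following hold. For $|\xi|\le2$ we have $|\tilde\ba|\le C$ and $\langle\tilde\ba,\xi\rangle\ge0$. For $\frac12\le|\xi|\le2$ we have $\langle\tilde\ba,\xi\rangle\ge c$, and $\partial_\xi\tilde\ba$ is bounded and uniformly positive definite. Testing with $\tilde V$ times a cut-off function therefore gives
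\[
\big|Q_\rho\cap\{|D\tilde V|>\tfrac12\}\big|\le C|Q_\rho|/\rho .
\]
Let $e=D\tilde V(0)$. The function $y=(D_e\tilde V-\frac12)_+$ is a subsolution of the linear equation with coefficient matrix $\partial_\xi\tilde\ba(t,D\tilde V)$. On $\{y=0\}$ we may replace this matrix by the identity, and the equation is then uniformly parabolic with universal constants. The local maximum estimate gives
\[
\tfrac14=y(0)^2\le C\fint_{Q_\rho}y^2\,dz\le C/\rho .
\]
Thus $K\le C$, and $|DV|\le C$ in $Q_{1/2}$.

\emph{Step 3: convergence.} Put $E=[\ba(t,Dv)]_h-\ba_\e(t,Dv_h)$ and $\zeta=DV-Dv_h$, where $[\,\cdot\,]_h$ denotes the mollification. Testing with $V-v_h$ gives
\[
\frac12\sup_t\int_{B_{2/3}}|V-v_h|^2\,dx\le\int_{Q_{2/3}}\Big(|E||\zeta|-\langle\ba_\e(t,DV)-\ba_\e(t,Dv_h),\zeta\rangle\Big)_+\,dz .
\]
Let $s_0=C_1(1+|Dv_h|+|E|^{1/(p-1)})$ with $C_1\ge2$ large. For fixed $h$ and small $\e$ we have $\e\le s_0\le\e^{-1}$. The function $s\,\omega(s)$ is increasing. So where $|\zeta|>s_0$, \eqref{aeps} gives
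\[
\langle\ba_\e(t,DV)-\ba_\e(t,Dv_h),\zeta\rangle\ge c\,\omega(|\zeta|)|\zeta|^2\ge c\,s_0^{p-1}|\zeta|\ge|E||\zeta| .
\]
Hence the right side of the preceding estimate is at most $\int|E|s_0\,dz$. This tends to zero if we let first $\e\to0$ and then $h\to0$, because $E\to0$ in $L^{p'}$ and $Dv_h$ is bounded in $L^p$. Thus $V\to v$ in $L^2$, and the theorem follows for $\Pi=\R^n$.

By the scaling $v(x_0+\rho x,t_0+\rho^2t)/(K\rho)$, we also get the following statement for general $\Pi$. If $|v|\le K\rho$ in a cylinder $Q^1_\rho(z_0)\subset Q_{3/4}\cap\Pi$, then $|Dv|\le C(n,p,\Lambda,K)$ in $Q^1_{\rho/2}(z_0)$.

\emph{Step 4: half-spaces.} By the last statement, applied with $\rho=\min\{\dist(x_0,\partial\Pi),\frac18\}$, it suffices to prove that
\[
|v|\le K\dist(x,\partial\Pi)\quad\text{in }Q_{5/8}\cap\Pi .
\]
Let $\theta\le\frac1{20}$ be small. We only need to consider points at a distance $d<\theta$ from $\partial\Pi$. Choose coordinates in which $\Pi=\{x_n>0\}$ and the point is $x=de_n$, $t=0$. In the set $\{|x'|<\theta,\ 0<x_n<\theta,\ |t|<\theta\}$ consider
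\[
\psi=K\Big(x_n-\frac{x_n^2}{4\theta}+|x'|^2\Big)+\frac{t^2}{\theta^2}.
\]
There $K/2\le|D\psi|\le2K$. The map $x\mapsto D\psi$ is affine and invertible, so the chain rule and \eqref{struct} give
\[
\div\ba(t,D\psi)\le K^{p-1}(C-c/\theta)\le-K^{p-1}
\]
once $\theta=\theta(n,p,\Lambda)$ is small. If $K^{p-1}\ge2/\theta$ and $K\ge\theta^{-2}$, then $\psi$ is a supersolution that dominates $v$ on the parabolic boundary. The comparison principle, which follows from monotonicity, gives $v(de_n,0)\le Kd$. The same argument applies to $-v$.
\end{proof}

\end{document}
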